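\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,framed,hyperref}
\usepackage[noend]{algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SA}{\mathcal{A}}
\newcommand{\FOCN}{\textup{\textsf{FOCN}}}
\newcommand{\Consistent}{\textup{\textsc{FOCN-Learn-Consistent}}}
\newcommand{\ERM}{\textup{\textsc{FOCN-Learn-ERM}}}
\newcommand{\PAC}{\textup{\textsc{FOCN-Learn-PAC}}}
\DeclareMathOperator{\atp}{atp}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\sph}{sph}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\polylog}{polylog}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Learning first-order logic with counting via connected patterns]{Learning First-Order Logic with Counting\\ via Connected Patterns}
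\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Bergerem (LICS 2019, LMCS 2025) proved that classifiers definable in the counting logic $\FOCN$ can be consistently learned in sublinear time on structures of polylogarithmic degree. His proof relies on the Hanf normal form of Kuske and Schweikardt and on the isomorphism test of Grohe, Neuen, and Schweitzer. We give a short proof from first principles, based on counting connected patterns. The resulting learner performs no isomorphism tests, and its running time is polynomial rather than quasi-polynomial in the degree. An isomorphism test enters only when a hypothesis written in terms of sphere formulas is evaluated on a new tuple. We show that this is unavoidable for such hypotheses, and we give alternative hypotheses that can be evaluated in polynomial time without one.
\end{abstract}

\maketitle

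\section{Introduction}

This paper is about learning a Boolean classifier from labelled examples in the framework of Grohe and Tur\'an~\cite{GT04}. The instances are $k$-tuples of elements of a large relational structure $\SA$, the \emph{background structure}. A classifier is given by a formula $\phi(\bar x,\bar y)$ and a tuple $\bar w$ of \emph{parameters}, and it accepts $\bar v$ if $\SA\models\phi[\bar v,\bar w]$. The learner receives $m$ labelled tuples and has to find a classifier that reproduces their labels, while inspecting only a small part of $\SA$.

Van Bergerem~\cite{vB25} solved this problem for the first-order logic with counting $\FOCN$ of Kuske and Schweikardt~\cite{KS17}. On structures of size $n$ and degree $d$, his algorithm takes time $(\log n+m)^{O(1)}\cdot d^{\polylog d}$, which is sublinear in $n$ if $d$ is polylogarithmic. The next example shows the idea behind our proof of this theorem.

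\begin{exa}
In a graph with vertex set $A$, the number of vertices adjacent to neither $x$ nor $x'$ is
\[
\sum_z \bigl(1-E(x,z)\bigr)\bigl(1-E(x',z)\bigr)
=|A|-\sum_z E(x,z)-\sum_z E(x',z)+\sum_z E(x,z)E(x',z).
\]
The left-hand side refers to the whole graph. On the right-hand side, $|A|$ is a constant, and each sum counts a connected pattern, so it can be evaluated near $x$ and $x'$. Moreover, the only sum involving both variables vanishes if $x'$ is far from $x$. Thus a parameter $x'$ that is far from all examples is of no use for telling them apart.
\end{exa}

\subsection{Our Contributions}

We show that every $\FOCN$ formula behaves like this example. The proof of the learning theorem consists of three short lemmas.
\begin{enumerate}
\item In a fixed structure, the value of a formula is determined by the counts of connected patterns of bounded depth and diameter (Lemma~\ref{lem:patterns}). This replaces the Hanf normal form theorem of~\cite{KS17} and the local Hanf types of~\cite[Section~4]{vB25}.
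\item Pattern counts in a neighbourhood are determined by a colour that is computable in polynomial time (Lemma~\ref{lem:colours}). This replaces the isomorphism test of~\cite{GNS23} in the learner.
\item Connected patterns vanish on distant elements, so all distant parameters can be discarded at once (Lemma~\ref{lem:parameters}). This replaces the composition lemma and the iterated selection of parameters in~\cite{vB25}.
\end{enumerate}
The learner tries all parameters near the examples and takes a majority vote in each colour class. It solves the problem exactly as posed in~\cite{vB25}, in time $(\log n+m+d)^{O(1)}$ (Theorem~\ref{thm:main}). The agnostic PAC-learning result of~\cite{vB25} follows, with the degree bound relaxed from $(\log\log n)^c$ to $(\log n)^c$ for a small constant $c>0$ (Corollary~\ref{cor:pac}).

The learner and its analysis use no external result. The theorem of~\cite{vB25} also bounds the time needed to evaluate the returned sphere formulas. Evaluating a sphere formula is by definition an isomorphism test, and for this one step we cite Babai's theorem~\cite{Bab16}. Remark~\ref{rem:necessary} shows that this part of the statement implies Babai's theorem. If the learner may return a local first-order formula instead, then evaluation takes polynomial time and nothing needs to be cited.

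\subsection{Related Work}

Searching for parameters near the examples and comparing local types is the strategy of Grohe and Ritzert~\cite{GR17} for first-order logic, and it is also followed in~\cite{vB25}. The locality of counting logics is classical, see Libkin~\cite{Lib00}. Arenas, Barcel\'o, and Libkin~\cite{ABL08} studied notions of locality in which isomorphism of neighbourhoods is weakened to logical equivalence.

The closest antecedent of our locality argument is due to Grohe~\cite{Gro20}. He characterised counting logic of bounded quantifier rank by homomorphism counts from graphs of bounded tree depth, and he observed that this explains locality, because connected graphs of bounded tree depth have bounded radius. Translating counting formulas into homomorphism counts by interpolation goes back to Dvo\v{r}\'ak~\cite{Dvo10}; see~\cite{FSS24} for a version that tracks the quantifier rank. Polynomials in connected local counting terms appear in~\cite{GS18}. Our colours are of Weisfeiler--Leman type~\cite{CFI92}, and Lemma~\ref{lem:colours} is a standard fact about them, compare~\cite{GR22}. We do not claim these ideas as new. What we add is a direct argument that handles the counting of tuples within the required radius, and its application to the parameters and the running time of the learner.

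Recent learning results for counting logics~\cite{vBS25,vBLS26} preprocess the whole structure, and the recent Gaifman normal form of~\cite{vBGLS26} concerns a guarded logic. We need no normal form, since we only compare tuples within one structure.

\section{Preliminaries}

\subsection{Relational Structures}

Throughout, $\sigma$ is a fixed finite relational signature, and $\SA$ is a finite $\sigma$-structure with universe $A$. Two distinct elements are \emph{adjacent} if they occur together in a tuple of some relation. Distance and degree refer to this graph. The \emph{ball} $N_r(\bar u)$ is the set of elements at distance at most $r$ from some entry of $\bar u$. If the degree is at most $d$, then $|N_r(\bar u)|\le|\bar u|\,(d+1)^r$. The \emph{$r$-sphere} of $\bar u$ is the substructure induced on $N_r(\bar u)$, with the entries of $\bar u$ marked in order.

\subsection{Logics}

The \emph{expressions} of $\FOCN$ are its formulas and counting terms. They are built from atomic formulas $x=y$ and $R(\bar x)$, integers, and number variables $\kappa$ by two kinds of rules. For formulas $\phi,\psi$ and counting terms $\tau_i$, one may form
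\begin{enumerate}
\item[(A)] $\neg\phi$, \ $\phi\vee\psi$, \ $\tau_1+\tau_2$, \ $\tau_1\cdot\tau_2$, \ $\mathsf P(\tau_1,\dots,\tau_p)$, \ and $\exists\kappa\,\phi$;
\item[(B)] $\exists z\,\phi$ \ and \ $\#\bar z.\phi$, for structure variables $z,\bar z$.
\end{enumerate}
Here $\mathsf P$ comes from an arbitrary fixed collection of predicates on the integers, and $\#\bar z.\phi$ is the number of values of $\bar z$ that satisfy $\phi$. Number quantifiers may range over $\mathbb Z$ or over $\{0,\dots,|A|\}$; this will not matter. We identify truth values with $0$ and $1$. The \emph{binding rank} of an expression is the nesting depth of (B). Its \emph{binding width} is the largest number of variables bound by one application of (B).

A \emph{sphere formula} $\sph_{r,\bar u}(\bar x)$ of radius $r$ is a first-order formula that holds for exactly those tuples whose $r$-sphere is isomorphic to that of $\bar u$. For fixed $r$, it can be written down in time polynomial in the size of the sphere: quantify the elements, state which atomic formulas hold among them and $\bar x$, and state that they make up $N_r(\bar x)$.

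\subsection{Local Access and Complexity Measures}

Algorithms have \emph{local access} to $\SA$. Starting from the elements in the examples, they may list the neighbours of an element they hold and test whether a tuple of such elements is in a relation. We write $n$ for $|A|$ and $d$ for the maximum of $2$ and the degree of $\SA$. Running times are stated for the uniform-cost measure. Under the logarithmic-cost measure, handling an element takes $O(\log n)$ steps, and each of our bounds holds with an additional factor $(\log n)^{O(1)}$.

\section{Locality of First-Order Logic with Counting}

Fix $\SA$ and a bound $b$ on the binding width.

\begin{defi}
\emph{Patterns} are built from atomic formulas by forming products $t\cdot t'$ and sums $\sum_z t$, where $z$ is free in $t$ and becomes bound. We keep bound variables distinct from each other and from the free ones. The \emph{depth} of a pattern is the nesting depth of its sums. Its \emph{graph} has the free and bound variables as vertices, and two of them are adjacent if they occur in a common atom. Let $\Gamma_q$ be the set of patterns of depth at most $bq$ in whose graph any two vertices have distance at most $(b+1)^q$.
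\end{defi}

We write $t(\bar x)$ if the free variables of $t$ are among $\bar x$. For $B\subseteq A$ and a tuple $\bar u$ over $B$, let $t^B(\bar u)$ be the value of $t$ at $\bar u$ when all sums range over $B$. By distributivity, this is the number of \emph{solutions} in $B$, that is, of extensions of $\bar x\mapsto\bar u$ to the bound variables that satisfy all atoms of $t$. A solution maps adjacent variables to equal or adjacent elements. Hence,
\begin{equation}\label{eq:close}
\text{a solution of $t\in\Gamma_q$ maps any two variables of $t$ to elements at distance at most $(b+1)^q$.}
\end{equation}
For tuples of equal length, write $\bar u\equiv_q\bar u'$ if $t^A(\bar u)=t^A(\bar u')$ for all $t(\bar x)\in\Gamma_q$.

\begin{lem}\label{lem:patterns}
Let $\xi(\bar x,\bar\kappa)$ be an $\FOCN$ expression of binding rank at most $q$ and binding width at most $b$. For any fixed values of the number variables $\bar\kappa$, the value of $\xi$ at $\bar u$ depends only on the $\equiv_q$-class of $\bar u$.
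\end{lem}

\begin{proof}
We use induction on $\xi$, for all $q$, all $\bar x$, and all values of the number variables simultaneously. Atomic formulas belong to $\Gamma_q$, and integers and number variables do not depend on $\bar u$. In (A), the value at $\bar u$ is determined by the values of the immediate subexpressions at the same $\bar u$ (for $\exists\kappa$, under all values of $\kappa$). Since $\exists z\,\psi$ is determined by $\#z.\psi$, it remains to treat $\xi=\#\bar z.\psi$. Here $|\bar z|\le b$, and we may assume that $\bar z$ is disjoint from $\bar x$.

Consider functions on the finite set $A^{|\bar x|+|\bar z|}$. Let $\bar c$ be a point of this set. For every point $\bar e\not\equiv_{q-1}\bar c$, choose $t_{\bar e}(\bar x,\bar z)\in\Gamma_{q-1}$ with different values at $\bar c$ and $\bar e$. Then
\[
\prod_{\bar e\,\not\equiv_{q-1}\,\bar c}\ \frac{t^A_{\bar e}(\bar x,\bar z)-t^A_{\bar e}(\bar e)}{t^A_{\bar e}(\bar c)-t^A_{\bar e}(\bar e)}
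\]
is the indicator function of the $\equiv_{q-1}$-class of $\bar c$. By induction, $\psi$ is a sum of such indicator functions. So $\psi$ is a rational linear combination of products $t_1\cdots t_p$ with $p\ge0$ and $t_i\in\Gamma_{q-1}$. It therefore suffices to prove the claim for $\sum_{\bar z}t_1\cdots t_p$.

Call two factors \emph{linked} if they share a variable of $\bar z$. For a connected component $I$ of this relation, let $\bar z_I$ list the variables of $\bar z$ that occur in its factors. If $j$ variables of $\bar z$ occur in no factor, then
\[
\sum_{\bar z}t_1\cdots t_p\;=\;|A|^j\cdot\prod_I\Bigl(\,\sum_{\bar z_I}\ \prod_{i\in I}t_i\Bigr).
\]
Each bracket is a pattern of depth at most $b(q-1)+b$. A shortest chain of linked factors between two members of $I$ uses each variable of $\bar z$ for at most one link, so it has at most $b+1$ factors. Hence any two variables of the bracket have distance at most $(b+1)\cdot(b+1)^{q-1}$. Thus every bracket is in $\Gamma_q$, and the right-hand side depends only on the $\equiv_q$-class of the value of $\bar x$.
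\end{proof}

There are infinitely many patterns in $\Gamma_q$, but they can all be compared at once. Let $\atp(\bar u)$ be the set of atomic formulas in $x_1,\dots,x_{|\bar u|}$ that $\bar u$ satisfies. For $B\subseteq A$ and $\bar u$ over $B$, define the \emph{colours}
\[
\col_0^B(\bar u)=\atp(\bar u),\qquad
\col_{i+1}^B(\bar u)=\Bigl(\atp(\bar u),\ \{\!\{\col_i^B(\bar uc)\mid c\in B\}\!\}\Bigr),
\]
where $\{\!\{\cdots\}\!\}$ denotes a multiset.

\begin{lem}\label{lem:colours}
If $\col_i^B(\bar u)=\col_i^{B'}(\bar u')$, then $t^B(\bar u)=t^{B'}(\bar u')$ for every pattern $t(\bar x)$ of depth at most $i$.
\end{lem}

\begin{proof}
We use induction on $t$. Atoms are determined by $\atp$, and products are determined by their factors. For $t=\sum_z t'$, the equality of the multisets gives a bijection $f\colon B\to B'$ with $\col_{i-1}^B(\bar uc)=\col_{i-1}^{B'}(\bar u'f(c))$ for all $c\in B$. By induction, the two sums agree term by term.
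\end{proof}

\section{Learning Problems for FOCN}

We recall the problems from~\cite[Section~5]{vB25}. Fix $k\ge1$ and $\ell,q,b\ge0$, and let $|\bar x|=k$ and $|\bar y|=\ell$. A \emph{concept} is a map $A^k\to\{0,1\}$ that sends $\bar v$ to the truth value of $\phi^*[\bar v,\bar w^*,\bar n^*]$. Here $\phi^*(\bar x,\bar y,\bar\kappa)$ is an $\FOCN$ formula of binding rank at most $q$ and binding width at most $b$, the parameters $\bar w^*$ are in $A^\ell$, and $\bar n^*$ is a tuple of integers.

A \emph{hypothesis} is a pair of a first-order formula $\phi(\bar x,\bar y)$ and a tuple $\bar w\in A^\ell$. It sends $\bar v$ to the truth value of $\phi[\bar v,\bar w]$. We call it a \emph{sphere hypothesis} if $\phi$ is a Boolean combination of sphere formulas of radius at most $(2b+1)^q$. As in~\cite{vB25}, such a hypothesis is stored together with its spheres.

\begin{framed}
\noindent$\Consistent$\\[2pt]
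\textbf{Input:} local access to $\SA$, and a training sequence $T=\bigl((\bar v_1,\lambda_1),\dots,(\bar v_m,\lambda_m)\bigr)$ with $m\ge1$, $\bar v_i\in A^k$, and $\lambda_i\in\{0,1\}$.\\[2pt]
\textbf{Task:} find a sphere hypothesis that sends every $\bar v_i$ to $\lambda_i$. Rejecting is allowed if no concept does so.
\end{framed}

The problem $\ERM$ has the same input and asks for a sphere hypothesis that makes no more mistakes on $T$ than any concept.

In $\PAC$, the algorithm is given $n$ and $\epsilon,\delta\in(0,1)$ instead of $T$, and it may draw independent examples from an unknown distribution $\mathcal D$ on $A^k\times\{0,1\}$. Let $\err_{\mathcal D}(h)$ be the probability that $h$ errs on such an example. With probability at least $1-\delta$, the algorithm has to return a sphere hypothesis $h$ with $\err_{\mathcal D}(h)\le\err_{\mathcal D}(h^*)+\epsilon$ for all concepts $h^*$.

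\section{Learning on Structures of Small Degree}

From now on, let $r=(b+1)^q$. Note that $r\le(2b+1)^q$. The following theorem contains \cite[Theorem~7.1]{vB25} and its ERM version.

\begin{thm}\label{thm:main}
For fixed $\sigma,k,\ell,q,b$, the problems $\Consistent$ and $\ERM$ can be solved in time $(m+d)^{O(1)}$. Furthermore:
\begin{enumerate}
\item The returned sphere hypothesis can be evaluated in time $m^{O(1)}\cdot d^{\polylog d}$.
\item Within the same learning time, the algorithm can instead return a hypothesis that has the same values on $T$, whose formula depends only on the $r$-sphere of $\bar x\bar y$, and that can be evaluated in time $(m+d)^{O(1)}$.
\end{enumerate}
\end{thm}

In particular, on classes of polylogarithmic degree, learning and evaluation take time sublinear in $n$ and polynomial in $m$, under both cost measures. The formula in (2) is equivalent, on structures of degree at most $d$, to a disjunction of sphere formulas of radius $r$. So it is a succinct notation for a sphere hypothesis.

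For the proof, define the \emph{local colour} of a tuple $\bar u$ as
\[
\lc(\bar u)=\col_{bq}^{N_r(\bar u)}(\bar u).
\]
It depends only on the isomorphism type of the $r$-sphere of $\bar u$. Let $N=\bigcup_{i=1}^m N_r(\bar v_i)$.

\begin{lem}\label{lem:parameters}
For every concept $h^*$, there is a tuple $\bar w\in N^\ell$ such that $\lc(\bar v_i\bar w)=\lc(\bar v_j\bar w)$ implies $h^*(\bar v_i)=h^*(\bar v_j)$.
\end{lem}

\begin{proof}
Let $\bar w^*$ be the parameters of $h^*$. Obtain $\bar w$ from $\bar w^*$ by replacing every entry outside $N$ with an arbitrary element of $N$. Suppose that $\lc(\bar v_i\bar w)=\lc(\bar v_j\bar w)$. By Lemma~\ref{lem:patterns}, it suffices to show that $t^A(\bar v_i\bar w^*)=t^A(\bar v_j\bar w^*)$ for every $t(\bar x,\bar y)\in\Gamma_q$.

This is trivial if no variable of $\bar x$ is free in $t$, so assume that one is. If some $y_p$ with $w_p^*\notin N$ is also free in $t$, then both values are $0$ by~\eqref{eq:close}. Otherwise, $t$ involves no replaced entry. For $\bar v\in\{\bar v_i,\bar v_j\}$, we then have
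\[
t^A(\bar v\bar w^*)=t^A(\bar v\bar w)=t^{N_r(\bar v\bar w)}(\bar v\bar w),
\]
because by~\eqref{eq:close} all solutions lie in this ball. By Lemma~\ref{lem:colours}, the last value is the same for $\bar v_i$ and $\bar v_j$.
\end{proof}

\begin{figure}[t]
\begin{algorithmic}[1]
\STATE $N\leftarrow\bigcup_{i=1}^m N_r(\bar v_i)$
\FORALL{$\bar w\in N^\ell$}
\STATE group the examples $(\bar v_i,\lambda_i)$ by their colour $\lc(\bar v_i\bar w)$
\STATE $P_{\bar w}\leftarrow$ the set of colours whose group has more positive than negative examples
\STATE $e_{\bar w}\leftarrow$ the number of mistakes on $T$ when accepting exactly the colours in $P_{\bar w}$
\ENDFOR
\STATE choose $\bar w$ with minimum $e_{\bar w}$
\RETURN $\bar w$ and the disjunction of $\sph_{r,\bar v_i\bar w}(\bar x,\bar y)$ over all $i$ with $\lc(\bar v_i\bar w)\in P_{\bar w}$
\end{algorithmic}
\caption{The learner for Theorem~\ref{thm:main}. For consistent learning, it rejects if the minimum in line~6 is positive.}
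\label{fig:learner}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the algorithm in Figure~\ref{fig:learner}. Isomorphic spheres have equal local colours, so the returned hypothesis accepts an example $\bar v_i$ if and only if $\lc(\bar v_i\bar w)\in P_{\bar w}$. It thus makes $e_{\bar w}$ mistakes. Now let $h^*$ be any concept. For the tuple given by Lemma~\ref{lem:parameters}, $h^*$ is constant on each group, so it makes at least as many mistakes as the majority vote. Hence the minimum in line~6 is at most the number of mistakes of $h^*$. This proves correctness for both problems.

The loop runs at most $(mk(d+1)^r)^\ell$ times. Each ball $B=N_r(\bar v_i\bar w)$ has $d^{O(1)}$ elements and is found by local access. A local colour is a tree of constant depth $bq$ in which every inner node has $|B|$ children and every label has constant size. Sorting the multisets recursively turns it into a canonical string in time $d^{O(1)}$. The total time is therefore $(m+d)^{O(1)}$.

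For (1), we compute the $r$-sphere of $\bar v\bar w$ and compare it with the at most $m$ stored spheres, all of size $d^{O(1)}$. By Babai's theorem~\cite{Bab16}, isomorphism of $p$-vertex graphs can be decided in time $2^{(\log p)^{O(1)}}$. The same holds for structures of a fixed signature, by the standard polynomial-time reduction to graphs~\cite{Mil79}. So each comparison takes time $d^{\polylog d}$.

For (2), we return $\bar w$ and a formula stating that $\lc(\bar x\bar y)\in P_{\bar w}$, stored together with $P_{\bar w}$. To evaluate it, we compute one local colour and look it up. The formula follows the recursive definition of $\col$. It states the atomic type, the size of $N_r(\bar x\bar y)$, and, for each member of the multiset, the exact number of $z\in N_r(\bar x\bar y)$ that yield this member. All these numbers are $d^{O(1)}$, and the recursion has constant depth. So this is a first-order formula that can be written down in time $(m+d)^{O(1)}$.
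\end{proof}

This completes the proof. The following remark is not needed for it, but explains why every proof of (1) has to contain or cite Babai's theorem.

\begin{rem}\label{rem:necessary}
Any consistent learner that finds and evaluates sphere hypotheses in time $(\log n+m)^{O(1)}\cdot d^{\polylog d}$ yields a quasi-polynomial test for graph isomorphism.

To see this, let $G_0,G_1$ be graphs on $p$ vertices. For $\alpha\in\{0,1\}^p$, let $X_\alpha$ be the disjoint union of $G_{\alpha_1},\dots,G_{\alpha_p}$ together with an apex $a_\alpha$ adjacent to all other vertices. Add a second binary relation that leads from every vertex of the $i$th summand to every vertex of the $j$th whenever $i<j$. Let $X'_\alpha$ be a copy, with apex $a'_\alpha$, in which all other vertices satisfy a unary predicate $U$. The disjoint union of all these structures has $d=p^2$ and $\log n=O(p)$, and local access to it can be simulated in polynomial time.

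Run the learner with $k=q=b=1$ and $\ell=0$ on the examples $(a_{0\cdots0},0)$ and $(a'_{0\cdots0},1)$. These agree with $\exists z\,(E(x,z)\wedge U(z))$, so it returns a combination $h$ of $M\le2^{\polylog p}$ sphere formulas. If $G_0\cong G_1$, then $h(a_\alpha)\ne h(a'_\alpha)$ for all $\alpha$. Otherwise, the apexes have pairwise non-isomorphic spheres of each positive radius and isomorphic spheres of radius $0$, so $h(a_\alpha)\ne h(a'_\alpha)$ for at most $M$ words $\alpha$. For large $p$, we have $M<2^p$, and evaluating $h$ on $M+1$ pairs decides which case holds.
\end{rem}

Finally, the usual uniform-convergence argument gives PAC learning.

\begin{cor}\label{cor:pac}
Let $a\ge1$ bound the arities in $\sigma$, and let $0<c<1/(ra)$. On every class of structures of degree $O((\log n)^c)$, the problem $\PAC$ can be solved in time $n^{o(1)}\cdot(1/\epsilon+\log(1/\delta))^{O(1)}$. The returned hypothesis can be evaluated within the same bound.
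\end{cor}

\begin{proof}
An $r$-sphere of a $(k+\ell)$-tuple has $O(d^r)$ elements. The degree bound of the class therefore gives a bound $K=2^{O((\log n)^{cra})}=n^{o(1)}$ on the number of isomorphism types of such spheres. Let $h^*$ be a concept that minimises $\err_{\mathcal D}$. Together with the possible outputs of our learner, it forms a set of at most $H=2^Kn^\ell+1$ functions.

Draw $m=\lceil2\ln(2H/\delta)/\epsilon^2\rceil$ examples, and let $h$ be the output of the ERM algorithm. By Hoeffding's inequality and a union bound, with probability at least $1-\delta$, each of these functions has a fraction of mistakes on the sample within $\epsilon/2$ of its error on $\mathcal D$. As $h$ makes no more mistakes than $h^*$, we then have $\err_{\mathcal D}(h)\le\err_{\mathcal D}(h^*)+\epsilon$. The time bounds follow from Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

The learnability of $\FOCN$ on structures of small degree comes down to two facts. On a fixed structure, a formula is a polynomial in the counts of connected patterns, and such a count is local and vanishes on distant arguments. The learner never has to know the polynomial, which is why global counts and numerical predicates cost nothing. In particular, the quasi-polynomial dependence on the degree in~\cite{vB25} is not inherent in the learning task. It is needed only for evaluating hypotheses that are written as sphere formulas.

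\end{document}
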